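\documentclass[11pt, a4paper]{amsart}

\usepackage{amsfonts,amsmath,amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\renewcommand\H{\mathrm{H}}
\newcommand\eps{\varepsilon}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\RR{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\OO{\mathcal{O}}
\newcommand\Gm{\mathbb{G}_m}
\newcommand\Ga{\mathbb{G}_a}
\newcommand\fppf{\mathrm{fppf}}
\newcommand\et{\text{\rm \'et}}
\newcommand\bB{\mathbf{B}}
\newcommand\bC{\mathbf{C}}
\newcommand\bE{\mathbf{E}}
\newcommand\bG{\mathbf{G}}
\newcommand\bL{\mathbf{L}}
\newcommand\bM{\mathbf{M}}
\newcommand\bN{\mathbf{N}}
\newcommand\bP{\mathbf{P}}
\newcommand\bQ{\mathbf{Q}}
\newcommand\bS{\mathbf{S}}
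\newcommand\bT{\mathbf{T}}
\newcommand\bU{\mathbf{U}}
\newcommand\bV{\mathbf{V}}
\newcommand\bZ{\mathbf{Z}}

\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\HKer}{HKer}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\image}{Im}

\numberwithin{equation}{section}

\title{The universal coefficient sequence of lazy cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bichon and Kassel related the lazy cohomology of a Hopf algebra to its lazy homology
by a left exact sequence. We extend this sequence to the right.
We then determine the algebras of coefficients for which it is, for every Hopf algebra,
a short exact sequence whose kernel is the group of torsors
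under the spectrum of the first lazy homology.
For coefficients in the ground field, this happens precisely when
all finite extensions of that field have trivial Brauer group;
over any other field there is a finite-dimensional counterexample.
We also answer a question of Bichon and Kassel on their $\Ext^1$-group.
\end{abstract}

\maketitle

\section*{Introduction}

The lazy $2$-cocycles of a Hopf algebra~$H$ over a field~$k$, with values in
a commutative algebra~$R$, form a group. Its quotient by the coboundaries is
the lazy cohomology group~$\H^2_\ell(H,R)$; see~\cite{sc,bc}.
For the algebra of a group~$G$ one obtains~$H^2(G,R^\times)$,
which the classical universal coefficient theorem computes from~$H_1(G)$ and~$H_2(G)$.
In order to have such a theorem for every~$H$, Bichon and Kassel~\cite{bk} constructed
commutative Hopf algebras $\H_1^\ell(H)$ and~$\H_2^\ell(H)$ and an exact sequence
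\begin{equation}\label{BK}
1 \longrightarrow \Ext^1(H,R) \longrightarrow \H^2_\ell(H,R)
\overset{\kappa}{\longrightarrow} \Alg(\H_2^\ell(H),R) \, .
\end{equation}
They showed that $\kappa$ is bijective when $R=k$ is algebraically closed.
Two features of the classical theorem are missing from~\eqref{BK}.
The map~$\kappa$ is not asserted to be surjective, and the first term is not expressed
in terms of~$\H_1^\ell(H)$. Whether it can be so expressed is asked in~\cite[Rem.~4.15]{bk}.

The closest later result known to us is due to Guillot and Kassel~\cite{gk}.
For the Hopf algebra~$k^G$ of functions on a finite group,
over a large enough field of characteristic zero, they obtained a short exact sequence
\begin{equation}\label{GK}
1 \longrightarrow H^1(k,Z(G)) \longrightarrow \H^2_\ell(k^G,k)
\longrightarrow \H^2_\ell(k^G,\bar k) \longrightarrow 1 \, .
\end{equation}
We owe to their paper the idea of treating lazy cochains as points of algebraic groups
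and of using Galois cohomology. Over an algebraically closed field,
lazy cohomology has since been studied as a proalgebraic group~\cite{den,eg}
and as part of a $2$-group of twists~\cite{nw}.
For finite-dimensional cocommutative~$H$ it is the Hochschild cohomology
of a finite group scheme, which Bruin~\cite{br} relates to central extensions.

In this paper we find the exact range in which a sequence like~\eqref{GK} holds
for all Hopf algebras. Set $\bZ = \Spec \H_1^\ell(H)$ and consider the following conditions,
in which $K \subset L$ run over the finite extensions of~$k$.
\begin{itemize}
\item[(P)] The Picard groups $\Pic(R\otimes K)$ are trivial.
\item[(B)] The maps of Brauer groups $\Br(R\otimes K) \to \Br(R\otimes L)$ are injective.
\end{itemize}
Condition~(P) holds for all fields and all semilocal algebras.
Under~(P) we obtain, for every~$H$, an exact sequence
\begin{equation}\label{four}
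1 \longrightarrow H^1(R,\bZ) \longrightarrow \H^2_\ell(H,R)
\overset{\kappa}{\longrightarrow} \Alg(\H_2^\ell(H),R) \longrightarrow H^2(R,\bZ) \, ,
\end{equation}
whose outer terms depend on~$H$ only through~$\H_1^\ell(H)$.
Our main result, Theorem~\ref{main}, adds that both conditions are optimal:
the sequence~\eqref{BK} takes the form
\begin{equation}\label{short}
1 \longrightarrow H^1(R,\bZ) \longrightarrow \H^2_\ell(H,R)
\overset{\kappa}{\longrightarrow} \Alg(\H_2^\ell(H),R) \longrightarrow 1
\end{equation}
for every Hopf algebra~$H$ \emph{if and only if} $R$ satisfies (P) and~(B).
No assumption is made on the characteristic of~$k$ or on the size of~$H$.

For $R=k$, the map~$\kappa$ is thus always surjective exactly when
all finite extensions of~$k$ have trivial Brauer group.
This covers finite fields and~$\CC(t)$, for instance.
Over any other field, such as~$\RR$ or a number field, surjectivity fails
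for some finite-dimensional cocommutative Hopf algebra (Theorem~\ref{fields}).

More is true if the simple $H$-comodules are absolutely simple,
as they are when $k$ is algebraically closed.
Then $\Ext^1(H,R)$ depends only on~$\H_1^\ell(H)$ for every~$R$,
and $\kappa$ is surjective as soon as $\Pic(R)$ is torsion-free.
If $H$ is pointed, $\kappa$ is surjective for every~$R$
(Theorems~\ref{ext} and~\ref{split}).
In general, however, the answer to the question on~$\Ext^1$ is negative.
One case is left open: we do not know whether $\kappa$ can fail to be surjective
when $k$ is algebraically closed and $\Pic(R)$ has torsion (see Remark~\ref{open}).

The plan is as follows. Section~\ref{prelim} fixes the notation.
In Section~\ref{obstruction} we express the cokernel of~$\kappa$ by torsors
under the group scheme of coboundaries, and in Section~\ref{layers}
we filter this group scheme by groups of finite type.
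Section~\ref{extsection} deals with~$\Ext^1$,
and Section~\ref{surj} with sufficient conditions for the surjectivity of~$\kappa$.
In Section~\ref{uct} we build Hopf algebras with non-vanishing obstructions
and prove the main theorem.
Section~\ref{dihedral} treats a real Hopf algebra of dimension eight
for which both features of the classical theorem fail.

\section{Notation and Preliminaries}\label{prelim}

Algebras, coalgebras and tensor products are over a fixed field~$k$.
The letter~$H$ stands for a Hopf algebra and $R$ for a commutative algebra.
We write $\Delta(x) = x_1\otimes x_2$ for coproducts, and $\Reg(C,R)$ for the group of
convolution invertible linear maps from a coalgebra~$C$ to~$R$.

A coalgebra surjection maps the coradical onto a subcoalgebra
containing the coradical of the target~\cite[Cor.~5.3.5]{mo}.
In particular, a quotient of a pointed coalgebra is pointed, and its grouplike elements lift.

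\subsection{Group schemes and torsors}\label{torsors}

Affine group schemes over~$k$, not necessarily of finite type,
are regarded as sheaves for the fpqc topology (in a fixed universe).
We use the standard facts on their quotients~\cite[III, \S 3]{dg}, \cite[Chap.~14--16]{wa}.
If $\bN$ is a closed normal subgroup of~$\bE$, then $\bE/\bN$ is affine,
$\OO(\bE/\bN)$ is the algebra of $\bN$-invariant functions,
and $\bE \to \bE/\bN$ is an $\bN$-torsor.
If $k$ is algebraically closed, then $\bE(k) \to (\bE/\bN)(k)$ is onto.

For commutative~$\bN$ we denote by $H^i(R,\bN)$ the fpqc cohomology of~$\Spec R$.
The group $H^1(R,\bN)$ classifies $\bN$-torsors, and a torsor is trivial
if and only if it has an $R$-point.
If $\bN$ is of finite type, then $H^1(R,\bN) = H^1_{\fppf}(R,\bN)$.

Recall that $H^i_{\fppf}(R,\Ga)=0$ for $i>0$,
and that a quotient of~$\Ga$ is trivial or isomorphic to~$\Ga$.
By induction on the dimension it follows that
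\begin{equation}\label{vector}
H^1(R,\bV) = 0 \quad \text{for every quotient $\bV$ of a vector group $\Ga^n$.}
\end{equation}

For a finite-dimensional commutative algebra~$K$, let $\bU_K$ be the smooth group scheme
with $\bU_K(R) = (R\otimes K)^\times$.
The fppf and \'etale cohomologies of a smooth group agree,
and direct images under finite morphisms are exact in the \'etale topology
\cite[III.3.9, II.3.6]{mi}. Hence
\begin{equation}\label{shapiro}
H^1(R,\bU_K) = \Pic(R\otimes K) \quad\text{and}\quad
H^2_{\fppf}(R,\bU_K) = \Br(R\otimes K) \, ,
\end{equation}
where $\Br$ means~$H^2_{\et}(-,\Gm)$. If $R$ satisfies~(P)
and $K\subset L$ are finite extensions of~$k$, we deduce that
\begin{equation}\label{relBr}
H^1(R,\bU_L/\bU_K) \cong \Ker\bigl(\Br(R\otimes K) \to \Br(R\otimes L)\bigr) \, .
\end{equation}

\subsection{Lazy cohomology and homology}\label{lazy}

We recall what we need from~\cite{bk}.
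Let $\bT(R)$ be the group of all $\mu\in\Reg(H,R)$ such that
$\mu(x_1)\otimes x_2 = \mu(x_2)\otimes x_1$.
Let $\bL(R)$ be the group of all $\sigma \in \Reg(H\otimes H,R)$ such that
$\sigma(x_1\otimes y_1)\otimes x_2y_2 = \sigma(x_2\otimes y_2)\otimes x_1y_1$.
The \emph{lazy cocycles} are the elements of~$\bL(R)$ satisfying
\begin{equation}\label{cocycle}
\sigma(x_1\otimes y_1)\,\sigma(x_2y_2\otimes z) = \sigma(y_1\otimes z_1)\,\sigma(x\otimes y_2z_2) \, .
\end{equation}
They form a subgroup~$\bC(R)$. The formula
$\partial\mu(x\otimes y) = \mu(x_1)\,\mu(y_1)\,\mu^{-1}(x_2y_2)$
defines a homomorphism $\partial : \bT \to \bC$ whose image is central in~$\bL$, and
\[
\H^2_\ell(H,R) = \bC(R)/\partial\bT(R) \, .
\]
In~\cite{bk} cochains are normalized. This does not change the quotient:
setting $x=y=1$, then $y=z=1$, in~\eqref{cocycle} shows that a cocycle is a normalized cocycle
times a unit~$c$ of~$R$, and $\partial(c\,\eps) = c\,\eps\otimes\eps$.

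For a coalgebra~$C$, the functor $\bT_C = \Reg(C,-)$ is represented by
Takeuchi's free commutative Hopf algebra~$F(C)$, which is generated
by the entries $t(x)$, $t^{-1}(x)$ of a universal invertible map and of its inverse.
By~\cite[\S 3]{bk} there are quotient coalgebras $H^{[1]}$ of~$H$ and $H^{[2]}$ of~$H\otimes H$
such that $\bT = \bT_{H^{[1]}}$ and $\bL = \bT_{H^{[2]}}$.
The coalgebra~$H^{[1]}$ is cocommutative, and its dual is the center of~$H^*$.
The map~$\partial$ corresponds to a Hopf algebra morphism $d_2 : F(H^{[2]}) \to F(H^{[1]})$.

By~\cite[Th.~4.4, Prop.~4.7]{bk}, the Hopf algebra $\H_1^\ell(H)$
is a quotient of the coalgebra~$H^{[1]}$, and
\[
\bZ = \Spec \H_1^\ell(H) = \Ker(\partial) \, .
\]
Let $\bB = \bT/\bZ = \Spec(\image d_2)$ be the image of~$\partial$.
By definition, $\Ext^1(H,R) = \bB(R)/\partial\bT(R)$.

Finally, let $d_3(x,y,z) \in \OO(\bL)$ be the function
\begin{equation}\label{d3}
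\sigma \longmapsto \sigma(y_1\otimes z_1)\,\sigma(x_1\otimes y_2z_2)\,
\sigma^{-1}(x_2y_3\otimes z_3)\,\sigma^{-1}(x_3\otimes y_4) \, .
\end{equation}
It lies in the Hopf kernel $\HKer(d_2) = \OO(\bL/\bB)$ by~\cite[Lemma~6.1]{bk}.
One sets $\H_2^\ell(H) = \HKer(d_2)/J$, where the ideal~$J$ is generated by the elements
$d_3(x,y,z) - \eps(xyz)$ and their images under the antipode.
The map~$\kappa$ restricts a cocycle, viewed as a character of~$\OO(\bL)$, to~$\HKer(d_2)$.
We put
\[
\bG = \Spec \H_2^\ell(H) \, , \quad\text{so that}\quad \bG(R) = \Alg(\H_2^\ell(H),R) \, .
\]

\section{The Obstruction Map}\label{obstruction}

We begin by identifying~$\bG$.

\begin{lemma}\label{quotient}
There is a central extension of affine group schemes
$1 \to \bB \to \bC \to \bG \to 1$, and $\kappa$ is induced by $\bC(R) \to \bG(R)$.
\end{lemma}

\begin{proof}
Expression~\eqref{d3} is the convolution product of the right-hand side of~\eqref{cocycle}
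with the inverse of its left-hand side. So the ideal of~$\bC$ in~$\OO(\bL)$ is generated by
the elements $d_3(x,y,z)-\eps(xyz)$.
This ideal is stable under the antipode, because $\bC$ is a subgroup;
hence it equals~$J\,\OO(\bL)$.
Thus $\bC$ is the inverse image of the closed subgroup~$\bG$ of~$\bL/\bB$
under the $\bB$-torsor $\bL \to \bL/\bB$. Both assertions follow.
\end{proof}

For $g\in\bG(R)$, let $\omega(g) \in H^1(R,\bB)$ be the class of the fibre~$\bC_g$ of~$\bC$ over~$g$.

\begin{proposition}\label{long}
For all $H$ and~$R$ there are exact sequences of groups
\begin{gather}
1 \to \Ext^1(H,R) \to \H^2_\ell(H,R) \overset{\kappa}{\to} \Alg(\H_2^\ell(H),R)
\overset{\omega}{\to} H^1(R,\bB) \, , \label{seq1} \\
1 \to \Ext^1(H,R) \overset{\beta}{\to} H^1(R,\bZ) \to H^1(R,\bT) \to H^1(R,\bB) \to H^2(R,\bZ) \, .
\label{seq2}
\end{gather}
\end{proposition}

\begin{proof}
Since $\bB$ is central, multiplication identifies the contracted product of $\bC_g$ and~$\bC_h$
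with~$\bC_{gh}$. Hence $\omega$ is a homomorphism.
Its kernel is the image of~$\bC(R)$, so that
$1 \to \bB(R) \to \bC(R) \to \bG(R) \to H^1(R,\bB)$ is exact.
Dividing the first two groups by~$\partial\bT(R)$ gives~\eqref{seq1}.
The sequence~\eqref{seq2} is the cohomology sequence of $1 \to \bZ \to \bT \to \bB \to 1$.
\end{proof}

\section{A Filtration of the Coboundaries}\label{layers}

The groups $\bT$ and~$\bB$ need not be of finite type, and a torsor under an inverse limit
may be non-trivial although all its finite stages are trivial.
We get around this by lifting points along a well-ordered filtration.

Let $C$ be a cocommutative coalgebra. The duals of its simple subcoalgebras are
finite extensions of~$k$; we call them the \emph{residue fields} of~$C$.
If $C'$ is the coradical of~$C$, then $\bT_{C'} = \prod_K \bU_K$,
with one factor for each simple subcoalgebra.

\subsection{Layers}

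\begin{lemma}\label{chain}
There are ordinals $\rho'\leq\rho$ and an increasing chain $(C_\alpha)_{\alpha\leq\rho}$
of subcoalgebras, with $C_0=0$, $C_{\rho'}=C'$, $C_\rho=C$
and $C_\lambda = \bigcup_{\alpha<\lambda} C_\alpha$ at limit ordinals,
such that the following holds.
Each restriction map $\bT_{C_{\alpha+1}} \to \bT_{C_\alpha}$ is onto on $R$-points for all~$R$.
Its kernel is~$\bU_K$ for a residue field~$K$ if $\alpha<\rho'$,
and a vector group if $\alpha\geq\rho'$.
\end{lemma}

\begin{proof}
We reach~$C'$ by adding the simple subcoalgebras one at a time;
the assertions are clear for these steps.
Suppose now that $C' \subset C_\alpha \neq C$.
In the first term of the coradical filtration which is not contained in~$C_\alpha$,
choose a finite-dimensional subcoalgebra $D\not\subset C_\alpha$, and put
$C_{\alpha+1} = C_\alpha + D$. Then
\[
\Delta(C_{\alpha+1}) \subset C_\alpha\otimes C_{\alpha+1} + C_{\alpha+1}\otimes C_\alpha \, .
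\]
So the surjection of algebras $\Hom(C_{\alpha+1},R) \to \Hom(C_\alpha,R)$
has a kernel of square zero, namely $I\otimes R$ with
$I = (C_{\alpha+1}/C_\alpha)^*$ finite-dimensional.
Units therefore lift, and the kernel on units is the vector group $1+I\otimes R$.
\end{proof}

At a limit ordinal, $\bT_{C_\lambda} = \varprojlim_{\alpha<\lambda} \bT_{C_\alpha}$.
By transfinite induction, each map $\bT_C \to \bT_{C_\alpha}$ is onto on points.
Hence $F(C_\alpha)$ is a Hopf subalgebra of~$F(C)$,
and $F(C_\lambda) = \bigcup_{\alpha<\lambda}F(C_\alpha)$.

Let $\bQ$ be any quotient of~$\bT_C$, and let $\bQ_\alpha$ be the image in~$\bQ$
of the kernel of $\bT_C \to \bT_{C_\alpha}$. Then $\bQ_0 = \bQ$ and $\bQ_\rho = 1$.
We call the groups $\bQ_\alpha/\bQ_{\alpha+1}$ the \emph{layers} of~$\bQ$.
Each layer is a quotient of the corresponding kernel in Lemma~\ref{chain}.

\begin{lemma}\label{lift}
Let $Y$ be a $\bQ$-torsor over~$R$, and set $Y_\alpha = Y/\bQ_\alpha$.
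Suppose that $Y_{\alpha_0}(R) \neq \emptyset$ and that $Y_{\alpha+1}(R) \to Y_\alpha(R)$ is onto
for $\alpha_0\leq\alpha<\rho$. Then $Y$ is trivial.
In particular, $H^1(R,\bQ)=0$ if $H^1(R,-)$ vanishes on all layers of~$\bQ$.
\end{lemma}

\begin{proof}
Taking invariants in~$F(C)$ gives $\OO(\bQ/\bQ_\alpha) = \OO(\bQ)\cap F(C_\alpha)$.
It follows that $\bQ/\bQ_\lambda = \varprojlim_{\alpha<\lambda}\bQ/\bQ_\alpha$
at limit ordinals. Hence $Y_\lambda \to \varprojlim_{\alpha<\lambda} Y_\alpha$ is an isomorphism
of sheaves, as one sees after a faithfully flat base change trivializing~$Y$.
Transfinite recursion now yields compatible points of all $Y_\alpha(R)$, $\alpha\geq\alpha_0$,
and $Y_\rho = Y$.

For the last assertion take $\alpha_0=0$, so that $Y_0 = \Spec R$.
The fibre of $Y_{\alpha+1}\to Y_\alpha$ over an $R$-point is a torsor under a layer,
so it has an $R$-point.
\end{proof}

\begin{corollary}\label{H90}
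The map $H^1(R,\bT_C) \to \prod_K \Pic(R\otimes K)$ is injective,
the product being over the residue fields of~$C$.
In particular, $H^1(R,\bT_C)=0$ if $R$ satisfies~{\rm (P)}.
\end{corollary}

\begin{proof}
A torsor under $\prod_K\bU_K$ is the product of the induced $\bU_K$-torsors.
So if $Y$ lies in the kernel, then $Y_{\rho'}$ has an $R$-point.
The remaining layers are vector groups, and we conclude by~\eqref{vector} and Lemma~\ref{lift}.
\end{proof}

\subsection{Split Hopf algebras}

\begin{definition}
A Hopf algebra~$H$ is split if the coalgebra~$H^{[1]}$ is pointed.
\end{definition}

If every simple $H$-comodule is absolutely simple, then $H$ is split.
Indeed, the coradical of~$H$ is then a sum of matrix coalgebras.
A central element of~$H^*$ restricts to a multiple of the counit on each of them,
so each has one-dimensional image in~$H^{[1]}$,
and these images contain the coradical of~$H^{[1]}$.
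Thus pointed Hopf algebras are split, as are all Hopf algebras over an algebraically closed field.

\section{The $\Ext^1$-Group}\label{extsection}

Here is the positive part of the answer to the question in~\cite[Rem.~4.15]{bk}.
The negative part is Theorem~\ref{example}\,(c).

\begin{theorem}\label{ext}
(a) If $R$ satisfies~{\rm (P)}, then $\beta : \Ext^1(H,R) \to H^1(R,\bZ)$ is an isomorphism
for every~$H$. Conversely, if $\beta$ is onto for all commutative cocommutative~$H$,
then $R$ satisfies~{\rm (P)}.

(b) If $H$ is split and $R$ is arbitrary, then $\beta$ identifies $\Ext^1(H,R)$ with
the intersection of the kernels of the maps $\chi_* : H^1(R,\bZ) \to \Pic(R)$,
where $\chi : \bZ\to\Gm$ runs over the grouplike elements of~$\H_1^\ell(H)$.
\end{theorem}

In both situations $\Ext^1(H,R)$ is therefore determined by $\H_1^\ell(H)$ and~$R$.

\begin{proof}
By~\eqref{seq2}, $\Ext^1(H,R)$ is the kernel of $H^1(R,\bZ) \to H^1(R,\bT)$.

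(a) The first assertion follows from Corollary~\ref{H90}.
For the converse, let $K$ be a finite extension of~$k$ and take $H = F(K^*) = \OO(\bU_K)$.
Then $\bZ = \bU_K$, and composition with $t : K^* \to H$ is a retraction of~$\bT$ onto~$\bZ$.
Hence $\Ext^1(H,R)=0$, whereas $H^1(R,\bZ) = \Pic(R\otimes K)$.

(b) By Corollary~\ref{H90}, a $\bT$-torsor is trivial if and only if it becomes trivial under
the characters $\mu\mapsto\mu(g)$, for all grouplike $g\in H^{[1]}$.
Since $H^{[1]}$ is pointed and surjects onto~$\H_1^\ell(H)$,
the restrictions of these characters to~$\bZ$ are exactly the grouplike elements of~$\H_1^\ell(H)$.
\end{proof}

\section{Vanishing of the Obstruction}\label{surj}

\subsection{Arbitrary Hopf algebras}

In this subsection $R$ satisfies (P) and~(B).
The first lemma adapts the classical argument for tori
over fields of dimension at most one~\cite[X, \S 7]{se1}.

\begin{lemma}\label{torus}
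We have $H^1(R,\bS)=0$ for every torus~$\bS$ over~$k$.
\end{lemma}

\begin{proof}
Let $L/k$ be a finite Galois extension splitting~$\bS$, with group~$\Gamma$,
and put $M = (R\otimes L)^\times$.
For a subgroup $\Gamma'\subset\Gamma$ with fixed field~$K$, the Hochschild--Serre spectral sequence
gives an injection $H^1(\Gamma',M) \to \Pic(R\otimes K)$ and an exact sequence
\[
\Pic(R\otimes L)^{\Gamma'} \longrightarrow H^2(\Gamma',M) \longrightarrow
\Ker\bigl(\Br(R\otimes K)\to\Br(R\otimes L)\bigr) \, .
\]
So $H^1(\Gamma',M) = H^2(\Gamma',M) = 0$ for all~$\Gamma'$.
A module over a finite group with this property is cohomologically trivial,
and so is its tensor product with any torsion-free module~\cite[IX, Th.~8 and~9]{se1}.
Tensoring with the cocharacter lattice of~$\bS$, we obtain
$H^1(\Gamma,\bS(R\otimes L))=0$. Moreover $H^1(R\otimes L,\bS)=0$ by~(P).
The inflation-restriction sequence gives the result.
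\end{proof}

The next lemma takes care of inseparable residue fields.

\begin{lemma}\label{insep}
If $L$ is a finite extension of~$k$ and $\bQ$ is a quotient of~$\bU_L$, then $H^1(R,\bQ)=0$.
\end{lemma}

\begin{proof}
Let $K$ be the separable closure of~$k$ in~$L$.
Then $\bU_K$ is a torus, and so is its image~$\bS$ in~$\bQ$.
By Lemma~\ref{torus} it suffices to prove that $H^1(R,\bQ/\bS)=0$.

The group $\bV = \bU_L/\bU_K$ is unipotent, because $K\otimes\bar k$ maps isomorphically onto
the quotient of $L\otimes\bar k$ by its nilradical.
Write $\bQ/\bS = \bV/\bN$. We have an exact sequence
\[
H^1(R,\bV) \longrightarrow H^1(R,\bV/\bN) \longrightarrow H^2_{\fppf}(R,\bN) \, .
\]
Its first term vanishes by~\eqref{relBr} and~(B).
Being unipotent, $\bN$ has a finite filtration whose successive quotients
are closed subgroups~$\bN'$ of~$\Ga$ \cite[IV, \S 2]{dg}.
As $\Ga/\bN'$ is trivial or isomorphic to~$\Ga$, we have $H^2_{\fppf}(R,\bN')=0$.
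So the last term vanishes too.
\end{proof}

\begin{proposition}\label{sufficient}
If $R$ satisfies {\rm (P)} and~{\rm (B)}, then $\kappa$ is surjective for every~$H$.
\end{proposition}

\begin{proof}
The group~$\bB$ is a quotient of~$\bT_{H^{[1]}}$.
By Lemma~\ref{insep} and~\eqref{vector}, $H^1(R,-)$ vanishes on its layers.
Hence $H^1(R,\bB)=0$ by Lemma~\ref{lift}, and we apply~\eqref{seq1}.
\end{proof}

\subsection{The split case}

We now drop (P) and~(B). The group $H^1(R,\bB)$ may then be non-zero,
but determinants restrict the values of~$\omega$.
(For a related use of determinants, in the descent of fusion categories, see~\cite{ga}.)

\begin{theorem}\label{split}
The map $\kappa$ is surjective in each of the following cases:
\begin{enumerate}
\item[(a)] $H$ is split and $\Pic(R)$ is torsion-free;
\item[(b)] $H$ is pointed and $R$ is arbitrary;
\item[(c)] $k$ is algebraically closed, $\H^2_\ell(H,k)$ has a solvable subgroup of finite index,
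and $R$ is arbitrary.
\end{enumerate}
\end{theorem}

\begin{proof}
In all three cases $H$ is split, so each layer of~$\bB$ is either~$\Gm$
or a quotient of a vector group.
For $g\in\bG(R)$, the quotient $\bC_g/\bB_\alpha$ is the fibre of $\bC/\bB_\alpha\to\bG$ over~$g$.
In view of Lemma~\ref{lift} and~\eqref{vector}, it is enough to consider
an index~$\alpha$ with layer~$\Gm$, and to show that in the central extension
\[
1 \longrightarrow \Gm \longrightarrow \bE = \bC/\bB_{\alpha+1}
\longrightarrow \bE' = \bC/\bB_\alpha \longrightarrow 1
\]
every $e\in\bE'(R)$ lifts to~$\bE(R)$.
Let $\xi\in\Pic(R)$ be the class of the fibre~$\bE_e$.

The functions of weight one for~$\Gm$ form an $\bE$-submodule of~$\OO(\bE)$.
It is non-zero because $\OO(\bE)\to\OO(\Gm)$ is onto.
Choose a simple submodule~$V$, and let $n$ be its dimension, which is finite.
The character $\det_V$ of~$\bE$ restricts to $z\mapsto z^n$ on~$\Gm$.
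Its restriction to~$\bE_e$ therefore trivializes the $n$-th power of this torsor,
and $\xi^n=1$. This settles~(a).

In case~(b), the algebra $\OO(\bC)$ is generated by the images of the pointed coalgebras
$H\otimes H$ and $(H\otimes H)^{\mathrm{cop}}$.
It is thus a sum of quotients of tensor products of pointed coalgebras, hence pointed.
All simple $\bC$-modules are then one-dimensional, so $n=1$.

In case~(c), let $\bE_1$ be the image of~$\bE$ in~$\mathrm{GL}(V)$, and put $\bE_1' = \bE_1/\Gm$.
The class~$\xi$ is a pull-back of the class of the $\Gm$-torsor $\bE_1\to\bE_1'$,
so it suffices to show that $\Pic(\bE_1')$ is trivial.
By Schur's lemma the central subgroup~$\bB$ acts on~$V$ by scalars.
Therefore the surjection $\bC(k)\to\bE_1'(k)$ factors through~$\H^2_\ell(H,k)$.
It follows that $\bE_1'(k)$ has a solvable subgroup of finite index,
so that the identity component of the algebraic group $(\bE_1')_{\mathrm{red}}$ is solvable.
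Each component of~$(\bE_1')_{\mathrm{red}}$ is then isomorphic, as a variety,
to some $\Gm^a\times\mathbb A^b$, and has trivial Picard group.
Nilpotents do not affect the Picard group of an affine scheme, and we are done.
\end{proof}

For $H=k^G$ we have $\bZ = Z(G)$ by~\cite[Prop.~4.9]{bk}.
Theorems~\ref{ext}\,(a) and~\ref{split}\,(a), with $R=k$, thus extend~\eqref{GK}
to all split Hopf algebras in all characteristics, with $\bG(k)$ as the last term.

\begin{rem}\label{open}
Let $k$ be algebraically closed. In characteristic zero,
case~(c) applies to finite-dimensional semisimple Hopf algebras,
whose lazy cohomology is finite by Ocneanu rigidity~\cite{eno}.
It also applies to the coordinate algebras of connected affine algebraic groups,
whose lazy cohomology is abelian~\cite{eg}.
By the proof above, a failure of surjectivity over~$k$ requires both torsion in~$\Pic(R)$
and an algebraic quotient of~$\bG$ whose reduced identity component is not solvable.
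We know of no Hopf algebra with the latter property,
and we have not been able to prove that none exists.
\end{rem}

\section{The Universal Coefficient Theorem}\label{uct}

\subsection{Hopf algebras with non-vanishing obstruction}\label{Hf}

Let $f:\bP\to\bQ$ be a morphism of commutative affine group schemes.
Put $A = \OO(\bP\times\bQ)$, and let $\theta$ be the automorphism of~$\bP\times\bQ$ given by
\[
\theta(p,q) = \bigl(p,\, q\,f(p)^{-1}\bigr) \, .
\]
Let $H_f$ be the smash product of~$A$ with $k[v,v^{-1}]$,
where $v$ is grouplike and $vav^{-1} = a\circ\theta$ for $a\in A$.
It is cocommutative, so all its cochains are lazy.
In this subsection $\bT$, $\bC$ and~$\bG$ refer to~$H_f$.

For $p\in\bP(R)$ and $q\in\bQ(R)$, define
\begin{equation}\label{defsigma}
\mu_p(av^m) = a(p,1) \, , \qquad
\sigma_q(av^m\otimes bv^n) = \eps(a)\, b(1,q^m) \qquad (a,b\in A) \, .
\end{equation}
Both $p\mapsto\mu_p$ and $q\mapsto\sigma_q$ are homomorphisms for convolution.
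Since $\theta$ fixes~$(1,q)$, both sides of~\eqref{cocycle} for~$\sigma_q$ take the value
$\eps(a)\,b(1,q^l)\,c(1,q^{l+m})$ at $x=av^l$, $y=bv^m$, $z=cv^n$.
So $\sigma_q\in\bC(R)$. Furthermore,
\[
\partial\mu_p(av^m\otimes bv^n) = \eps(a)\, b\bigl((p,1)\cdot\theta^m(p^{-1},1)\bigr)
= \eps(a)\, b\bigl(1,f(p)^m\bigr) \, ,
\]
that is, $\partial\mu_p = \sigma_{f(p)}$. Hence $q\mapsto\sigma_q$ induces a homomorphism
\[
\lambda : \bQ/f(\bP) \longrightarrow \bG \, .
\]
For $\gamma\in(\bQ/f(\bP))(R)$, let $\bQ_\gamma$ denote the fibre of~$\bQ$ over~$\gamma$.
It is a torsor under~$f(\bP)$.

\begin{proposition}\label{realize}
If $\lambda(\gamma)$ lies in the image of~$\kappa$, then the class of~$\bQ_\gamma$
lies in the image of $H^1(R,\bP) \to H^1(R,f(\bP))$.
\end{proposition}

\begin{proof}
Let $\bN$ be the kernel of the homomorphism
\[
\Phi : \bT\times\bQ \longrightarrow \bC \, , \qquad (\mu,q)\longmapsto (\partial\mu)^{-1}*\sigma_q \, .
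\]
A point $(\mu,q)$ of~$\bN$ satisfies
$\mu(x)\,\mu(y) = \sigma_q(x_1\otimes y_1)\,\mu(x_2y_2)$ for all $x,y\in H_f$.
Taking $x=a\in A$, we get $\mu(ay) = \mu(a)\,\mu(y)$.
As $\mu(1)$ is a unit, the restriction of~$\mu$ to~$A$ is an algebra morphism,
that is, a point $w=(p,q')$ of~$\bP\times\bQ$.
Taking $x=v$ and $y=b\in A$, we get
\[
\mu(v)\,b(w) = b_1(1,q)\,\mu\bigl((b_2\circ\theta)\,v\bigr)
= b\bigl((1,q)\cdot\theta(w)\bigr)\,\mu(v) \, .
\]
Since $\mu(v)$ is a unit, $w = (1,q)\cdot\theta(w)$, which means that $q=f(p)$.
Thus $(\mu,q)\mapsto p$ is a homomorphism $\pi:\bN\to\bP$,
and $f\circ\pi$ is the projection $\bN\to\bQ$.

Now let $\sigma\in\bC(R)$ have image~$\lambda(\gamma)$, and put $X=\Phi^{-1}(\sigma)$.
After a faithfully flat extension of~$R$, we can lift $\gamma$ to a point~$q$ of~$\bQ$,
and then write the point $\sigma_q*\sigma^{-1}$ of~$\bB$ as~$\partial\mu$.
So $X$ locally has a point $(\mu,q)$ with $q\in\bQ_\gamma$.
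Consequently $X$ is an $\bN$-torsor, and the projection $X\to\bQ$ is a map to~$\bQ_\gamma$,
equivariant along~$f\circ\pi$.
Therefore $\bQ_\gamma$ is induced from the $\bP$-torsor~$\pi_*X$.
\end{proof}

\begin{rem}\label{finite}
Suppose that $\bP$ and~$\bQ$ are finite and that $\bQ$ is killed by an integer $d\geq1$.
Then $\theta^d$ is the identity, and~\eqref{defsigma} depends only on $m$ modulo~$d$.
We may therefore impose $v^d=1$.
Proposition~\ref{realize} holds, with the same proof,
for the resulting finite-dimensional Hopf algebra.
\end{rem}

\subsection{The main theorem}

\begin{theorem}\label{main}
Let $R$ be a commutative algebra over an arbitrary field~$k$.

(a) Assume that $R$ satisfies~{\rm (P)}. Then for every Hopf algebra~$H$ there is an exact sequence
\[
1 \longrightarrow H^1(R,\bZ) \longrightarrow \H^2_\ell(H,R)
\overset{\kappa}{\longrightarrow} \Alg(\H_2^\ell(H),R) \longrightarrow H^2(R,\bZ) \, ,
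\]
where $\bZ=\Spec\H_1^\ell(H)$.
The map~$\kappa$ is surjective for every~$H$ if and only if $R$ satisfies~{\rm (B)}.

(b) With no assumption on~$R$, the following are equivalent:
\begin{enumerate}
\item[(i)] for every~$H$, the map~$\beta$ is bijective and $\kappa$ is surjective,
so that \eqref{BK} becomes the short exact sequence~\eqref{short};
\item[(ii)] the same holds for every cocommutative~$H$;
\item[(iii)] $R$ satisfies {\rm (P)} and~{\rm (B)}.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) We have $H^1(R,\bT)=0$ by Corollary~\ref{H90}.
So in~\eqref{seq2} the map~$\beta$ is bijective and $H^1(R,\bB)\to H^2(R,\bZ)$ is injective.
Substituting in~\eqref{seq1} gives the exact sequence.
If (B) holds, then $\kappa$ is surjective by Proposition~\ref{sufficient}.

Conversely, assume that $\kappa$ is surjective for all cocommutative Hopf algebras,
and let $K\subset L$ be finite extensions of~$k$. Consider
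\[
f : \bP=\bU_L \longrightarrow \bQ=\bU_{L\otimes_K L} \, , \qquad x\longmapsto x\otimes x^{-1} \, .
\]
By faithfully flat descent its kernel is~$\bU_K$, so $f(\bP)\cong\bU_L/\bU_K$.
Corollary~\ref{H90}, applied to the duals of~$L$ and of~$L\otimes_KL$,
gives $H^1(R,\bP)=H^1(R,\bQ)=0$.
Since $H^1(R,\bQ)=0$, every $f(\bP)$-torsor over~$R$ is of the form~$\bQ_\gamma$.
By Proposition~\ref{realize} it is induced from a $\bP$-torsor, hence trivial.
Thus $H^1(R,\bU_L/\bU_K)=0$, and~\eqref{relBr} yields~(B).

(b) Part~(a) shows that (iii) implies~(i), and (i) obviously implies~(ii).
If (ii) holds, then (P) follows from Theorem~\ref{ext}\,(a),
and (B) from the preceding paragraph.
\end{proof}

\subsection{Coefficients in the ground field}

When $R=k$, the counterexamples can be chosen finite-dimensional.

\begin{theorem}\label{fields}
For a field~$k$ the following are equivalent:
\begin{enumerate}
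\item[(i)] $\kappa:\H^2_\ell(H,k)\to\Alg(\H_2^\ell(H),k)$ is surjective for every Hopf algebra~$H$;
\item[(ii)] it is surjective for every finite-dimensional cocommutative Hopf algebra~$H$;
\item[(iii)] $\Br(K)=0$ for every finite extension~$K$ of~$k$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{main} shows that (iii) implies~(i), and (i) implies~(ii).

Suppose that (iii) fails. Condition~(iii) may be tested on separable extensions
\cite[II, \S 3.1, Prop.~5]{se2}. So there are a finite separable extension~$K$ of~$k$
and a class $c\in\Br(K)$ of order $n>1$.
Choose a finite separable extension~$L$ of~$K$ splitting~$c$.
Let $\bM\subset\bP$ be the kernels of the $n$-th power isogenies of the tori $\bU_K\subset\bU_L$.
They are finite group schemes. By~\eqref{shapiro} and the Kummer sequences,
$H^2_{\fppf}(k,\bM)$ and $H^2_{\fppf}(k,\bP)$ are the $n$-torsion subgroups of $\Br(K)$ and~$\Br(L)$.
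Thus $c$ is a non-zero element of the first group which vanishes in the second.
It is therefore the boundary of a torsor~$Y$ under $\bN=\bP/\bM$,
and $Y$ is not induced from a $\bP$-torsor.

The class of~$Y$ is killed by~$n$, since $\bN$ is. In the category of abelian fppf sheaves we have
$H^1(k,\bN)=\Ext^1(\ZZ,\bN)$, and the sequence
\[
\Ext^1(\ZZ/n,\bN) \longrightarrow \Ext^1(\ZZ,\bN) \overset{n}{\longrightarrow} \Ext^1(\ZZ,\bN)
\]
is exact. Hence there is a commutative extension~$\bQ$ of~$\ZZ/n$ by~$\bN$
whose fibre over the generator $\gamma=1$ is~$Y$.
It is a disjoint union of $n$ torsors under~$\bN$, so it is a finite group scheme, killed by~$n^2$.
Apply Proposition~\ref{realize} and Remark~\ref{finite} to $f:\bP\to\bN\subset\bQ$.
We obtain a finite-dimensional cocommutative Hopf algebra for which
$\lambda(\gamma)$ is not in the image of~$\kappa$. So (ii) fails.
\end{proof}

\begin{rem}
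For $R=k$, the map~$\kappa$ is \emph{injective} for all~$H$ only if $k$ is algebraically closed.
Indeed, any finite commutative group scheme occurs as~$\bZ$: take $H=\OO(\bZ)$.
If $k$ is imperfect of characteristic~$p$, then $H^1(k,\alpha_p)=k/k^p\neq0$.
If $k$ is perfect but not algebraically closed, then some finite extension~$K$
has a cyclic extension of prime degree~$l$,
and the Weil restriction of~$\ZZ/l$ from $K$ to~$k$ has non-zero~$H^1$.
\end{rem}

\section{Computations for a Real Form of the Dihedral Group Algebra}\label{dihedral}

Let $k=\RR$, and let $G=\langle r,s \mid r^4=s^2=(rs)^2=1\rangle$ be the dihedral group of order eight.
Conjugation by~$r$ is an involution~$\tau$ of~$G$.
The fixed points of the antilinear map
\[
\sum_g c_g\,g \longmapsto \sum_g \overline{c_g}\,\tau(g)
\]
of~$\CC[G]$ form a real cocommutative Hopf algebra~$D$ of dimension eight,
with $D\otimes\CC=\CC[G]$. We compare it with~$\RR[G]$.

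\begin{theorem}\label{example}
(a) For both $H=D$ and $H=\RR[G]$ we have
\[
\H_1^\ell(H)\cong\RR[\ZZ/2\times\ZZ/2] \quad\text{and}\quad \H_2^\ell(H)\cong\RR[\ZZ/2] \, .
\]

(b) The map $\kappa:\H^2_\ell(D,\RR)\to\Alg(\H_2^\ell(D),\RR)\cong\ZZ/2$ is trivial.
The group $\H^2_\ell(D,\RR)$ has order~$4$, while $\H^2_\ell(\RR[G],\RR)$ has order~$8$.

(c) Let $R=\RR[x,y]/(x^2+y^2-1)$. Then $\Ext^1(D,R)$ has order~$8$,
while $\Ext^1(\RR[G],R)$ has order~$4$.
\end{theorem}

So lazy homology determines neither the lazy cohomology nor the $\Ext^1$-group.

\begin{proof}
(a) For a group algebra, $\H_i^\ell(k[G])=k[H_i(G,\ZZ)]$ when $i=1,2$ \cite[\S 4.3, \S 6.1]{bk}.
Here $H_1(G,\ZZ)=\ZZ/2\times\ZZ/2$ and $H_2(G,\ZZ)=\ZZ/2$.
The group schemes $\bZ$ and $\bG=\bC/\bB$ commute with extension of the ground field.
Since $\tau$ acts trivially on~$H_1(G,\ZZ)$ and $\ZZ/2$ has no non-trivial automorphism,
the two real forms have the same lazy homology.

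(b) A real cocycle on~$D$ extends to a group cocycle $\sigma:G\times G\to\CC^\times$ with
$\sigma(\tau g,\tau h)=\overline{\sigma(g,h)}$.
Consider the twisted group algebra, with basis~$(u_g)$ and product $u_gu_h=\sigma(g,h)\,u_{gh}$.
The antilinear map $u_g\mapsto u_{\tau g}$ is multiplicative.
Write $u_ru_su_r^{-1}=c\,u_{\tau s}$ with $c\in\CC^\times$.
Applying this map gives $u_ru_{\tau s}u_r^{-1}=\bar c\,u_s$, whence
\[
u_r^2\,u_s\,u_r^{-2}=|c|^2\,u_s \, .
\]
The scalar~$|c|^2$ is the commutator of $u_r^2$ and~$u_s$, so it depends only on the class of~$\sigma$ in
$H^2(G,\CC^\times)=\bG(\CC)\cong\ZZ/2$.
For the projective representation
\[
r\longmapsto\begin{pmatrix}1&0\\0&i\end{pmatrix}, \qquad
s\longmapsto\begin{pmatrix}0&1\\1&0\end{pmatrix}
\]
this commutator is~$-1$. That representation thus defines the non-trivial class,
and the class of~$\sigma$ is trivial. As $\bG(\RR)$ embeds in~$\bG(\CC)$, the map~$\kappa$ is trivial.

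The group $H^1(\RR,\bZ)=H^1(\RR,\mu_2)^2$ has order~$4$.
The two orders now follow from Theorems~\ref{main}\,(a) and~\ref{split}\,(b).

(c) It is classical that $R^\times=\RR^\times$ and $\Pic(R)\cong\ZZ/2$,
and that $R\otimes\CC=\CC[z,z^{-1}]$ has trivial Picard group.
By the Kummer sequence, $H^1(R,\mu_2)$ has order~$4$,
and the kernel of $H^1(R,\mu_2)\to\Pic(R)$ has order~$2$.
Identify $\bZ$ with $\mu_2\times\mu_2$ by means of the characters given by $r$ and~$s$.

For $\RR[G]$, Theorem~\ref{ext}\,(b) requires both associated line bundles to be trivial.
This leaves $2\cdot2$ torsors.

The involution~$\tau$ fixes the powers of~$r$ and permutes the other four elements of~$G$ in pairs.
So the coalgebra $D=D^{[1]}$ has four residue fields~$\RR$, given by the grouplike elements~$r^j$,
and two residue fields~$\CC$.
By Corollary~\ref{H90}, a $\bZ$-torsor becomes trivial in $H^1(R,\bT)$ if and only if
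the line bundle associated with~$r$ is trivial. This leaves $2\cdot4$ torsors.
\end{proof}

\end{document}
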